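\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm plus -0pt minus
-2pt}{\normalfont\bfseries}} \makeatother

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dq}{\overline{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\amp}{\mathbin{\&}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\centerline{\Large\textbf{A short proof of the Moyal quantization}}
\smallskip
\centerline{\Large\textbf{of necklace Lie bialgebras}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
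\end{center}

\begin{abstract}
We give a self-contained proof of the theorem of Ginzburg and Schedler that
Moyal-type formulas quantize the necklace Lie bialgebra of a quiver and
recover Schedler's Hopf algebra. The bialgebra axioms and the comparison
follow from one binomial identity. The antipode axiom, for which they asked
for a direct proof, is the vanishing of a determinant with zero column sums.
\end{abstract}

\section{Introduction}

\subsection{Reminder on Wick's formula.}
Let $\kk$ be a field of characteristic zero and $V$ a vector space with a
nondegenerate bivector $\pi$. The symmetrization map $\phi_W$ identifies
$\kk[V][\h]$, equipped with the Moyal product
$m\circ e^{\frac12\h\pi}$, with the Weyl algebra of $V$. Its inverse is given
by Wick's formula \cite{W}: for linear forms $u_1,\dots,u_n$,
\begin{equation}\label{wick}
\phi_W^{-1}(u_1\cdots u_n)=\sum_M\ \prod_{\{i<j\}\in M}\tfrac{\h}{2}\,\pi(u_i,u_j)
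\prod_{k\text{ unpaired}}u_k ,
\end{equation}
where $M$ runs over the sets of disjoint pairs of indices. Such weighted sums
over pairings are easy to compose, because the weights simply add. We will
apply this principle to necklaces.

\subsection{Necklaces.}\label{neck}
Let $Q$ be a quiver and $\dq=Q\sqcup Q^*$ its double. Put $[e,e^*]=1$ and
$[e^*,e]=-1$ for $e\in Q$, and $[a,b]=0$ for all other $a,b\in\dq$. A
\emph{necklace} is a closed path in $\dq$, possibly of length zero, taken up to
rotation. Let $L$ be the vector space with basis the necklaces, and set
\[
F=(\Sym L)[\h].
\]
We write $\amp$ for the commutative product of $F$, or of a tensor power of $F$.

A \emph{monomial} $P$ is a product of $\#P\geq0$ necklaces. We draw it as $\#P$
oriented circles carrying one \emph{bead} for each occurrence of an edge. The
beads divide the circles into \emph{arcs}, each labelled by a vertex; a
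necklace of length zero is a single closed arc. The arcs entering and leaving
a bead $x$ are denoted $x^-$ and $x^+$. A \emph{pair} is a set $\{x,y\}$ of
beads with $[x,y]\neq0$. To \emph{cut} it, delete $x$ and $y$, and join $x^-$
to $y^+$ and $y^-$ to $x^+$. This produces a monomial $P_{xy}$, in which two
circles have merged or one circle has split.

For necklaces $\alpha,\beta$, the bracket of \cite{BLB,G} and the cobracket of
\cite{S} are
\begin{equation}\label{lie}
\{\alpha,\beta\}=\sum_{x\in\alpha,\ y\in\beta}[x,y]\,(\alpha\amp\beta)_{xy},
\qquad
\delta(\alpha)=\sum_{x,y\in\alpha}[x,y]\ \alpha_{x}\otimes\alpha_{y},
\end{equation}
where $\alpha_x,\alpha_y$ are the circles of $\alpha_{xy}$ containing
$x^-,y^-$. Both extend to $\Sym L$ by the Leibniz rule. For $\delta$ this means
$\delta(P\amp R)=\delta(P)\amp\Delta_0(R)+\Delta_0(P)\amp\delta(R)$, where
$\Delta_0$ is the coproduct for which $L$ is primitive.

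\subsection{The Moyal quantization.}
Following Turaev's skein quantization \cite{T}, Schedler \cite{S} quantized $L$
by an algebra $A_\h$ of necklaces whose beads have heights. Ginzburg and
Schedler \cite{GS1,GS2} then defined a product $*_\h$ and a coproduct
$\Delta_\h$ directly on $F$, together with a symmetrization map
$\Phi_W:F\to A_\h$. All of these are recalled below. Put
\[
S(P)=(-1)^{\#P}P,\qquad \varepsilon(1)=1,\qquad \varepsilon(P)=0
\ \text{ for monomials }P\neq1.
\]

\begin{thm}[Ginzburg--Schedler]\label{main}\leavevmode
\begin{enumerate}
\item[\rm(i)] $(F,*_\h,1,\Delta_\h,\varepsilon,S)$ is a Hopf algebra over
$\kk[\h]$ with $S^2=\Id$. It reduces to $(\Sym L,\amp,\Delta_0)$ modulo $\h$,
and for $P,R\in\Sym L$ one has, modulo $\h^2$,
\[
P*_\h R-R*_\h P\equiv\h\{P,R\},\qquad
\Delta_\h(P)-\Delta_\h^{op}(P)\equiv\h\,\delta(P).
\]
\item[\rm(ii)] The map $\Phi_W$ is bijective and carries this structure to
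Schedler's product, coproduct, counit and antipode on $A_\h$.
\item[\rm(iii)] For each dimension vector $\lb$, the classical and quantum trace
maps satisfy $\rho_\lb\circ\Phi_W=\phi_W\circ\tr_\lb$. Thus $\tr_\lb$ is a
homomorphism from $(F,*_\h)$ to the Moyal algebra of $\Rep_\lb(\dq)$.
\end{enumerate}
\end{thm}

We assume no result of \cite{S} or \cite{GS1,GS2}. In particular, the proof
shows that Schedler's operations are well defined, that they make $A_\h$ a Hopf
algebra, and that $A_\h$ has the Poincar\'e--Birkhoff--Witt (PBW) property.

\subsection{Earlier work.}
The proof in \cite{GS1} rests on \cite{S} in three places. Bijectivity of
$\Phi_W$ comes from the PBW theorem, proved with the Diamond Lemma, or from
asymptotic injectivity of the trace maps. The comparison of coproducts uses
that Schedler's coproduct respects the relations of $A_\h$. The antipode axiom
is transported from $A_\h$; a direct proof is requested in \cite[\S4]{GS1} and
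is again recorded as unknown in \cite[\S2.5]{GS2}. Later work includes a
two-parameter version of $A_\h$ \cite{CHLZ}, its identification with an
associated graded skein algebra \cite{KT}, and a general theory of
star-products lifted from representation spaces \cite{Sa}.

The simplification here comes from working with the inverse of $\Phi_W$, for
which we give a necklace version of \eqref{wick}, and from the determinant in
Section~\ref{anti}. We have not found either in the literature on necklaces. The
other ingredients are borrowed. Colorings come from \cite{T,S}. Our proofs of
associativity and coassociativity are those of \cite[\S\S2.4, 3.3]{GS1},
condensed by Lemma~\ref{add}, and the telescoping sum in \S\ref{bialg} appears
in \cite[\S3.4]{GS1}. Proving PBW by exhibiting a left inverse is standard for
Weyl algebras; see for instance \cite[Proposition 2.2]{E}.

\subsection{Organization of the article.}
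Section~\ref{product} contains the binomial lemma and everything about the
product, including the bijectivity of $\Phi_W$ and part (iii).
Section~\ref{coproduct} treats the coproduct and the classical limit, and
Section~\ref{anti} the antipode. The proof of part (i) makes no use of $A_\h$.
All tensor products and linear maps are over $\kk[\h]$.

\section{The Moyal product}\label{product}

\subsection{Definition of $*_\h$ as a state sum.}
A \emph{matching} $M$ of a monomial $P$ is a set of disjoint pairs. Cutting all
of them gives a monomial $P_M$, whose beads are the uncut beads of $P$. The
cuts take place at different beads, so $(P_M)_N=P_{M\sqcup N}$.

An \emph{$n$-state} $(M,c)$ of $P$ is a matching $M$ together with a coloring
$c$ of the circles of $P_M$ by $1,\dots,n$. Equivalently, $c$ is a coloring of
the arcs of $P$ such that
\begin{equation}\label{state}
\begin{aligned}
&c(z^+)=c(z^-)&&\text{for every uncut bead }z,\\
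&c(x^+)=c(y^-),\quad c(y^+)=c(x^-)&&\text{for every }\{x,y\}\in M.
\end{aligned}
\end{equation}
The color of a bead, cut or not, is $c(x):=c(x^-)$. Let $P^c_M\in F^{\otimes n}$
be the tensor whose $i$-th factor is the product of the circles of color $i$.

A \emph{weight} $w$ attaches to each pair $p$ an element $w(p)\in\kk[\h]$, which
may depend on the colors of the two beads of $p$. Define
\[
E^n_w(P)=\sum_{n\text{-states }(M,c)}\ \Bigl(\prod_{p\in M}w(p)\Bigr)P_M^c
\ \in F^{\otimes n}.
\]
The $\amp$-product of such sums for $P$ and $R$ is such a sum for $P\amp R$,
with weight zero on the pairs joining $P$ to $R$.

All our weights are built from two. For an integer-valued function $g$ on the
beads, which may be the coloring $c$ itself, put
\[
\omega_g(\{x,y\})=\tfrac{\h}{2}\,[x,y]\,\sgn\bigl(g(y)-g(x)\bigr),\qquad
\chi_g(\{x,y\})=\begin{cases}1,&g(x)=g(y),\\0,&g(x)\neq g(y).\end{cases}
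\]
Both are symmetric in $x,y$. If $r$ is nondecreasing and $rg$ denotes $r\circ g$,
then
\begin{equation}\label{mono}
\omega_{rg}+\chi_{rg}\,\omega_g=\omega_g,
\end{equation}
as one sees by separating the cases $rg(x)=rg(y)$ and $rg(x)\ne rg(y)$.

The Moyal product of monomials is
\begin{equation}\label{star}
P*_\h R=E^1_{\omega_f}(P\amp R),\qquad f=1\text{ on }P,\quad f=2\text{ on }R.
\end{equation}
Thus one cuts any set of disjoint pairs $\{x,y\}$ with $x\in P$, $y\in R$, and
each contributes $\frac\h2[x,y]$. This is the expansion of
$e^{\frac12\h\pi}(P\otimes R)$ in \cite[\S2.1]{GS1}.

\subsection{Weights add.}
The following lemma computes the composite of two state sums. With one color it
reads $E^1_vE^1_u=E^1_{u+v}$.

\begin{lemma}\label{add}
Let $r:\{1,\dots,n\}\to\{1,\dots,m\}$ be a nondecreasing surjection, and let
$u,v$ be weights on $P$ for $m$ and $n$ colors respectively. In every term of
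$E^m_u(P)$, replace the $i$-th tensor factor, for each $i$, by its state sum
with weight $v$ and colors $r^{-1}(i)$. The result is $E^n_w(P)$, where
\[
w=u+\chi_{rc}\,v
\]
and $u$ is evaluated on the colors $rc$.
\end{lemma}

\begin{proof}
A term of the result is determined by the matching $M$ cut in the first step,
the matching $N$ cut in the second, and the final coloring $c$, since the first
coloring must be $rc$. Fix an $n$-state $(K,c)$. A splitting $K=M\sqcup N$ can
occur only if $\chi_{rc}=1$ on $N$, because each pair of $N$ lies within one
tensor factor. Conversely, if $\chi_{rc}=1$ on $N$, then by \eqref{state} the
four arcs at each pair of $N$ have the same color under $rc$. So $(M,rc)$ is a
state, and the splitting does occur. Hence $(K,c)$ has total coefficient
\[
\sum_{K=M\sqcup N}\ \prod_{p\in M}u(p)\prod_{p\in N}(\chi_{rc}\,v)(p)
=\prod_{p\in K}(u+\chi_{rc}\,v)(p).\qedhere
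\]
\end{proof}

\subsection{The symmetrization map and its inverse.}
A \emph{height function} $H$ on $P$ is an injective integer-valued function on
the beads, of which only the induced order matters. Let $\tilde A$ be the free
$\kk[\h]$-module on the monomials with heights $(P,H)$. It is an algebra: the
product is the union, with the second factor placed above the first. The
algebra $A_\h$ is the quotient of $\tilde A$ by the span of the relations
\begin{equation}\label{rel}
(P,H)-(P,H')=\h\,[x,y]\,(P_{xy},H).
\end{equation}
Here $x$ lies immediately below $y$ for $H$, the function $H'$ exchanges their
heights, and the right side is zero if $[x,y]=0$. This span is clearly an
ideal. (We follow \cite[\S1.4]{GS1}; in \cite{S} the factor $\h$ is omitted when
$x,y$ lie on different circles.) For a monomial $P$ with $d$ beads, put
\[
\Phi_W(P)=\frac1{d!}\sum_H\,(P,H)\ \in A_\h,
\]
summing over all orderings of the beads. In the other direction, define
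\[
\Psi:\tilde A\to F,\qquad \Psi(P,H)=E^1_{\omega_H}(P).
\]

\subsection{Proof that $\Phi_W$ is an isomorphism of algebras.}

\begin{prop}\label{iso}
The map $\Psi$ descends to $A_\h$, is inverse to $\Phi_W$, and takes the product
of $A_\h$ to $*_\h$.
\end{prop}

\begin{proof}
In \eqref{rel}, the weights $\omega_H$ and $\omega_{H'}$ agree except on
$\{x,y\}$, where they differ by $\h[x,y]$. So in $\Psi(P,H)-\Psi(P,H')$ only
matchings containing $\{x,y\}$ remain, and they sum to
$\h[x,y]\,\Psi(P_{xy},H)$. Thus $\Psi$ descends.

If $M$ is a nonempty matching, exchanging the heights within one fixed pair of
$M$ reverses the sign of $\prod_{p\in M}\omega_H(p)$. The average of this
product over $H$ is therefore zero, and $\Psi\Phi_W=\Id$. By \eqref{rel},
$(P,H)-\Phi_W(P)$ is a combination of elements with fewer beads, so $\Phi_W$ is
onto by induction. Hence the two maps are inverse.

Finally, let $H$ be a height function on $P\amp R$ with $R$ above $P$, and let
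$f$ be as in \eqref{star}. By Lemma~\ref{add}, $\Psi(P,H)*_\h\Psi(R,H)$ is the
state sum of $P\amp R$ with weight $\chi_f\,\omega_H+\omega_f$. As $f$ is a
nondecreasing function of $H$, this weight is $\omega_H$ by \eqref{mono}.
\end{proof}

\subsection{Associativity.}
Let $g$ equal $1,2,3$ on monomials $P,R,T$. By Lemma~\ref{add}, the products
$(P*_\h R)*_\h T$ and $P*_\h(R*_\h T)$ are state sums of $P\amp R\amp T$ with
weight $\chi_{rg}\,\omega_g+\omega_{rg}$, where $r$ has values $(1,1,2)$ and
$(1,2,2)$ respectively. By \eqref{mono} both weights equal $\omega_g$. The empty
monomial $1$ is clearly a unit.

\subsection{Representations.}
Let $a_{ij}$, for $a\in\dq$, be the matrix coordinates on $\Rep_\lb(\dq)$. Their
Weyl algebra has relations
$a_{ij}b_{kl}-b_{kl}a_{ij}=\h[a,b]\,\delta_{il}\delta_{jk}$; it is realized by
differential operators via $e^*_{ij}=-\h\,\partial/\partial e_{ji}$. The trace
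map is
\[
\tr_\lb(P)=\sum_i\ \prod_{\text{beads }x}x_{i(x^-)\,i(x^+)},
\]
where $i$ assigns to each arc with vertex label $v$ an index in
$\{1,\dots,l_v\}$. The quantum trace $\rho_\lb(P,H)$ is the same sum in the Weyl
algebra, with the factors written in order of increasing height. It is
multiplicative. It respects \eqref{rel}, because commuting the factors $x$ and
$y$ gives $\h[x,y]$ and imposes $i(x^-)=i(y^+)$ and $i(y^-)=i(x^+)$, which is
the cut. Averaging over $H$ symmetrizes each product, so
$\rho_\lb\Phi_W=\phi_W\tr_\lb$. With Proposition~\ref{iso}, this proves
Theorem~\ref{main}(iii).

\section{The Moyal coproduct}\label{coproduct}

\subsection{Definition of $\Delta_\h$.}
The Moyal coproduct is the state sum whose weight is read off from the coloring:
\[
\Delta_\h(P)=E^2_{\omega_c}(P).
\]
If $\{x,y\}$ is cut and $x$ is an edge of $Q$, its weight is
$\frac\h2\sgn(c(x^+)-c(x^-))$ by \eqref{state}. This is the sign rule of
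\cite[\S3.1]{GS1}.

Cutting never turns a nonempty monomial into $1$, so $\varepsilon$ is
multiplicative. In $(\varepsilon\otimes\Id)\Delta_\h(P)$ and
$(\Id\otimes\varepsilon)\Delta_\h(P)$ only a constant coloring survives. Then
$\omega_c=0$, so nothing is cut and both equal $P$. Thus $\varepsilon$ is a
counit.

\subsection{Comparison with Schedler's coproduct.}
Schedler's coproduct $\Delta_A(P,H)$, defined at first on $\tilde A$, is the sum
over $2$-states of $P$ with the following weight $\nu$, the uncut beads keeping
their heights; see \cite[\S3.2]{S} and \cite[\S3.2]{GS1}. For $H(x)<H(y)$,
\[
\nu(\{x,y\})=\begin{cases}\h\,[x,y],&c(x)=1,\ c(y)=2,\\0,&\text{otherwise.}\end{cases}
\]
In other words, $\nu=(1-\chi_c)\,\omega_H+\omega_c$. By Lemma~\ref{add},
$(\Psi\otimes\Psi)\Delta_A(P,H)$ has weight $\nu+\chi_c\,\omega_H$, while
$\Delta_\h\Psi(P,H)$ has weight $\omega_H+\omega_c$. These are equal, so
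\[
(\Psi\otimes\Psi)\,\Delta_A=\Delta_\h\,\Psi\quad\text{on }\tilde A.
\]
Since $\Psi$ induces an isomorphism $A_\h\to F$, it follows that $\Delta_A$
descends to $A_\h$ and corresponds to $\Delta_\h$. Schedler's counit sends $1$
to $1$ and kills all other $(P,H)$, so it equals $\varepsilon\Psi$.

\subsection{Coassociativity.}
Apply Lemma~\ref{add} with $r=(1,1,2)$ and with $r=(1,2,2)$. It shows that
$(\Delta_\h\otimes\Id)\Delta_\h(P)$ and $(\Id\otimes\Delta_\h)\Delta_\h(P)$ are
sums over $3$-states with weight $\omega_{rc}+\chi_{rc}\,\omega_c$. By
\eqref{mono}, both equal $E^3_{\omega_c}(P)$.

\subsection{The bialgebra condition.}\label{bialg}
Let $f$ be as in \eqref{star}. By Lemma~\ref{add}, $\Delta_\h(P*_\h R)$ and
$\Delta_\h(P)*_\h\Delta_\h(R)$ are sums over the $2$-states $(K,c)$ of $P\amp R$
with respective weights
\[
\omega_f+\omega_c\qquad\text{and}\qquad\chi_f\,\omega_c+\chi_c\,\omega_f .
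\]
These agree on a pair $\{x,y\}$ unless $x\in P$, $y\in R$ and $c(x)\neq c(y)$;
call such a pair \emph{mixed}. On a mixed pair with $c(x)>c(y)$, both weights
vanish. Now go around the circles of $P$ and use \eqref{state}:
\[
0=\sum_{x\in P}\bigl(c(x^+)-c(x^-)\bigr)
=\sum_{\substack{\{x,y\}\in K\\ x\in P,\ y\in R}}\bigl(c(y)-c(x)\bigr),
\]
since uncut beads and pairs inside $P$ contribute zero. So if $K$ contains any
mixed pair, it contains one with $c(x)>c(y)$. Hence every state has the same
coefficient in the two sums. As $\Delta_\h(1)=1\otimes1$, we conclude that $F$
is a bialgebra.

\subsection{The classical limit.}
Modulo $\h^2$, only matchings with at most one pair matter. For $\Delta_\h$, that
pair must split a circle into two circles of different colors, and the remaining
circles are colored freely. Comparison with \eqref{lie} gives
\[
P*_\h R\equiv P\amp R+\tfrac\h2\{P,R\},\qquad
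\Delta_\h(P)\equiv\Delta_0(P)+\tfrac\h2\,\delta(P).
\]
The congruences in Theorem~\ref{main}(i) follow, because the bracket and the
cobracket are skew.

\section{The antipode}\label{anti}

\subsection{Proof of the antipode axiom.}
Write $\mu$ for the product $*_\h$. We show that
\begin{equation}\label{ant}
\mu\,(S\otimes\Id)\,\Delta_\h(P)=\varepsilon(P)=\mu\,(\Id\otimes S)\,\Delta_\h(P).
\end{equation}
A term on the left is given by a $2$-state $(M,c)$ of $P$, coming from
$\Delta_\h$, and a matching $N$ of $P_M$, coming from $\mu$. Every pair of
$K=M\sqcup N$ has one bead of each color, and the term is
\[
(-1)^{k}\Bigl(\prod_{p\in K}\omega_c(p)\Bigr)P_K,
\]
where $k$ is the number of circles of color $1$ in $P_M$. We fix $K$ and add up
these coefficients.

Delete the beads of $K$ from $P$, without gluing. What remains consists of some
number $q$ of intact circles and of open \emph{strings}, on each of which $c$ is
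constant. At each pair of $K$, two strings end and two strings start. Give a
string $s$ the sign $\eta(s)=[x,y]$, where $x$ is the deleted bead at which $s$
ends and $y$ is its partner. Define a $K\times K$ matrix by
\[
B_{p,p'}=\sum_{\text{strings }s\text{ from }p\text{ to }p'}\eta(s).
\]
The two strings ending at $p'$ have opposite signs, so \emph{every column of $B$
sums to zero}.

At a pair $\{x,y\}\in K$ we have $c(x^-)\neq c(y^-)$, and
\[
\bigl(c(x^+),c(y^+)\bigr)=
\begin{cases}\bigl(c(y^-),c(x^-)\bigr),&\{x,y\}\in M,\\[2pt]
\bigl(c(x^-),c(y^-)\bigr),&\{x,y\}\in N.\end{cases}
\]
So exactly one string of color $1$ ends at each pair, and exactly one starts
there. Conversely, any coloring of the strings and intact circles with this
property comes from exactly one term, because the display decides for each pair
whether it belongs to $M$ or to $N$.

Choosing the strings of color $1$ therefore amounts to choosing a permutation
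$\sigma$ of $K$ and, for each $p$, a string from $p$ to $\sigma(p)$. The circles
of color $1$ in $P_M$ are the cycles of $\sigma$ and the intact circles of color
$1$. The cycles contribute $(-1)^{|K|}\sgn\sigma$ to $(-1)^k$. Moreover
$\omega_c(p)=\frac\h2\eta(s)$, where $s$ is the string of color $1$ ending at
$p$. Thus the coefficients add up to
\[
(1-1)^q\,\bigl(-\tfrac\h2\bigr)^{|K|}\sum_\sigma\sgn\sigma\prod_{p\in K}B_{p,\sigma(p)}
=(1-1)^q\,\bigl(-\tfrac\h2\bigr)^{|K|}\det B .
\]
If $K\neq\emptyset$, then $\det B=0$. If $K=\emptyset$, then $q=\#P$ and the
expression is $\varepsilon(P)$. This proves the first equality in \eqref{ant}.
For the second, use the strings of color $2$; the only change is that
$-\frac\h2$ becomes $\frac\h2$. Since $S^2=\Id$ by definition,
Theorem~\ref{main}(i) is proved.

\subsection{Comparison with Schedler's antipode.}
Schedler's antipode is $S_A(P,H)=(-1)^{\#P}(P,-H)$; see \cite[\S3.3]{S}. Each cut
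changes the number of circles by one, and $\omega_{-H}=-\omega_H$. Therefore
\[
S\,\Psi(P,H)=(-1)^{\#P}E^1_{-\omega_H}(P)=\Psi\,S_A(P,H).
\]
So $S_A$ descends to $A_\h$ and corresponds to $S$. This completes the proof of
Theorem~\ref{main}(ii). \qed

\end{document}
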